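\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{parskip}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Bipartite clique minors by counting switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How large must the Hadwiger number $h(G)$ be to force a $K_t$ minor in a
bipartite subgraph of $G$? Wales showed that the answer is
$(1+o(1))t\sqrt{\log_2 t}$, using a theorem of Thomason on dense graphs. We give
a short self-contained proof, based on counting the connected switchings of a
signed complete graph. It shows that $h(G)\geq t(\sqrt{\log_2 t}+5)$ suffices
for every $t$, which is tight up to $O(t)$.
\end{abstract}

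\maketitle

\section{Introduction}

Any graph can be made bipartite at the cost of at most half of its edges. What
is the corresponding cost for the Hadwiger number\footnote{A graph $G$ has a
$K_t$ minor if it contains $t$ vertex-disjoint trees with an edge of $G$ between
every two of them. The largest such $t$ is the Hadwiger number $h(G)$.}? Geelen,
Gerards, Reed, Seymour and Vetta \cite{GGRSV} proved that a Hadwiger number of
$Ct\sqrt{\log t}$, for a suitable constant $C$, forces a bipartite subgraph with
a $K_t$ minor. Hickingbotham and Wood \cite{HW} asked whether this is best
possible, and Wales \cite[Theorems 1.1 and 1.2]{Wales} answered their question
by showing that the threshold is $(1+o(1))t\sqrt{\log_2 t}$.

In this note we prove Wales's result in the following sharper form.

\begin{theorem}\label{T:lb}
Let $t$ be sufficiently large, and let $n=\lfloor t(\sqrt{\log_2 t}-1)\rfloor$.
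Then there is a subdivision of $K_n$ none of whose bipartite subgraphs has a
$K_t$ minor.
\end{theorem}

\begin{theorem}\label{T:ub}
For every positive integer $t$, every graph $G$ with
$h(G)\geq t(\sqrt{\log_2 t}+5)$ has a bipartite subgraph with a $K_t$ minor.
\end{theorem}

To recover the statements in \cite{Wales}, fix $0<\epsilon<\frac12$ and let $t$
be large. In Theorem~\ref{T:lb} we then have
$n\geq\lceil(1-\epsilon)t\sqrt{\log_2 t}\rceil$. Theorem~\ref{T:ub}, applied to
$\lceil(1-2\epsilon)t\rceil$, shows that $h(G)\geq t\sqrt{\log_2 t}$ forces a
bipartite subgraph of Hadwiger number at least $(1-2\epsilon)t$. We do not treat
the separate problem for topological minors considered in that paper.

Theorem~\ref{T:lb} is the easier direction, and we claim no new idea for it. It
uses Wales's construction and the calculation of Bollob\'as, Catlin and
Erd\H{o}s \cite{BCE}, both of which we give in full.

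The simplification is in Theorem~\ref{T:ub}. The proof in \cite{Wales} first
fixes a bipartition that retains half the edges of an auxiliary complete graph.
A theorem of Thomason \cite{Thomason}, which supplies the sharp constant, then
gives many pairwise adjacent sets. These sets need not be connected, so two
further constructions (a projector and a connector) join them up through a
reserve of vertices. Alon, Krivelevich and Sudakov \cite{AKS} have since found a
short proof of the average degree bound for clique minors, but that route gives
only the order of magnitude.

We instead choose the sets first and the bipartition afterwards. A single count,
Lemma~\ref{L:count}, makes each set connected and also adjacent to almost every
other set. No theorem on dense graphs is needed, and there is nothing to join
up.

Several ingredients are borrowed. Swapping the colour classes of the trees in a
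minor is the method of \cite{GGRSV,HW}, and our signed graph is Wales's red and
blue auxiliary graph in other notation. Wales also uses the alternative that a
large set either gives the clique at once or contains a small configuration that
changes parity. Taking random sets with few non-neighbours, and discarding some
to remove the non-adjacent pairs, follows Thomason \cite{Thomason}. Steiner
\cite{Steiner}, working with odd minors, exploits vertices that attach to a
bipartite piece whichever colour they receive. What we add is
Lemma~\ref{L:count} and the change of order that it permits.

\section{Signed complete graphs}

Both proofs use the following language, which is that of Seidel switching.

\begin{definition}
A \textit{signed complete graph} is a finite set $V$ with a sign
$\sigma(uv)\in\{-1,1\}$ for each unordered pair of distinct vertices. A triangle
is \textit{negative} if its three signs have product $-1$.

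A \textit{switching} of a non-empty set $A\subseteq V$ is a map
$x\colon A\to\{-1,1\}$. It defines a graph $H_x$ on $A$, in which $uv$ is an
edge exactly when $x(u)x(v)=\sigma(uv)$. We call $x$ \textit{connected} if $H_x$
is connected.
\end{definition}

\begin{lemma}\label{L:reduce}
If $h(G)\geq n$, then there is a signed complete graph on $n$ vertices for which
every graph $H_x$ is a minor of a bipartite subgraph of $G$.
\end{lemma}

\begin{proof}
Take disjoint trees $T_1,\dotsc,T_n$ forming a $K_n$ minor, and a colouring $c$
of their vertices by $\pm1$ which is proper on each tree. For each pair $uv$, fix
an edge $ab$ between $T_u$ and $T_v$, and put $\sigma(uv)=-c(a)c(b)$.

Given a switching $x$ of $A$, multiply the colours on $T_v$ by $x(v)$ for each
$v\in A$. The trees remain properly coloured, and the edge fixed for $u,v\in A$
has ends of different colours exactly when $x(u)x(v)=\sigma(uv)$. These edges and
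the trees $T_v$, $v\in A$, therefore form a bipartite graph, and contracting the
trees gives $H_x$.
\end{proof}

Say that a switching $x$ of $A$ \textit{misses} a vertex $v\notin A$ if
$x(a)\sigma(av)$ has the same value for all $a\in A$. When $x$ is extended to
$v$, the neighbours of $v$ are those $a$ with $x(a)\sigma(av)=x(v)$. We thus have
two facts.
\begin{enumerate}
\item Exactly two switchings of $A$ miss $v$, namely $a\mapsto\sigma(av)$ and
$a\mapsto-\sigma(av)$.
\item If $x$ does not miss $v$, then both values of $x(v)$ give $v$ a neighbour
in $A$. If $x$ misses $v$, then exactly one value does.
\end{enumerate}

\begin{lemma}\label{L:count}
Let $A$ consist of a negative triangle and $k\geq0$ further vertices. Then $A$
has at least $2^{k+2}+2$ connected switchings. Consequently, for any
$W\subseteq V\setminus A$, some connected switching of $A$ misses at most
$2^{-k-1}|W|$ vertices of $W$.
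\end{lemma}

\begin{proof}
We use induction on $k$. On a negative triangle, the three numbers
$x(u)x(v)\sigma(uv)$ have product $-1$, so $H_x$ has two edges or none. If it has
none, then $x$ is determined by its value at one vertex. So at least six of the
eight switchings are connected.

Now add a vertex to a set with $N$ connected switchings. By (1) and (2), each of
these has a connected extension, and all but at most two of them have two. The
larger set therefore has at least $2N-2$ connected switchings, which completes
the induction.

Finally, by (1) each vertex of $W$ is missed by at most two connected switchings
of $A$. On average, then, a connected switching misses at most $2|W|/2^{k+2}$
vertices of $W$.
\end{proof}

\section{Proof of Theorem~\ref{T:lb}}

\begin{proof}
Write $L=\sqrt{\log_2 t}$. Give the edges of $K_n$ independent uniformly random
signs, and form $G$ by subdividing each positive edge once.

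Suppose a bipartite subgraph $F$ of $G$, which we may take to be spanning, has a
$K_t$ minor. Colour $F$ properly by $\pm1$, and let $x$ be the restriction of
this colouring to $V(K_n)$. If $F$ contains the whole of the path representing
$uv$, then $x(u)x(v)=\sigma(uv)$. Hence deleting the subdividing vertices of
degree at most one in $F$, and suppressing those of degree two, leaves a subgraph
of $H_x$. As $t\geq4$, these operations preserve the existence of a $K_t$ minor.
It is therefore enough to show that, with positive probability, no switching $x$
of $V(K_n)$ gives a graph $H_x$ with a $K_t$ minor.

Fix $x$, and fix disjoint non-empty subsets $U_1,\dotsc,U_t$ of $V(K_n)$, of
sizes $a_1,\dotsc,a_t$. By Cauchy--Schwarz, the mean of $a_ia_j$ over all pairs
$i<j$ is
\[
\frac{(\sum_i a_i)^2-\sum_i a_i^2}{t(t-1)}
\leq\Big(\frac{\sum_i a_i}{t}\Big)^2\leq(L-1)^2 .
\]
The edges of $H_x$ appear independently with probability $\frac12$. By convexity
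of $z\mapsto2^{-z}$, the probability that the sets $U_i$ are pairwise adjacent is
\begin{align*}
\prod_{i<j}(1-2^{-a_ia_j})
&\leq\exp\Big(-\sum_{i<j}2^{-a_ia_j}\Big)\\
&\leq\exp\Big(-\binom t2 2^{-(L-1)^2}\Big)=\exp\big(-(t-1)4^{L-1}\big).
\end{align*}
There are at most $2^n(t+1)^n=\exp(O(tL^3))$ choices of $x$ and
$U_1,\dotsc,U_t$. Since $L^3=o(4^L)$, the union bound finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T:ub}}

\begin{proof}
A single edge suffices if $t\leq2$, so let $t\geq3$ and put
\[
k=\big\lceil\sqrt{\log_2 t}\,\big\rceil\geq2,\qquad
m=t+\Big\lfloor\frac{t}{k+3}\Big\rfloor,\qquad n=(k+3)m .
\]
Then $n\leq(k+4)t\leq h(G)$. Take the signed complete graph on $n$ vertices given
by Lemma~\ref{L:reduce}. We need to find some $H_x$ with a $K_t$ minor.

Suppose first that some set $A$ of $t$ vertices contains no negative triangle.
Pick $a\in A$, and put $x(a)=1$ and $x(v)=\sigma(av)$ for the other $v\in A$.
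Then $H_x$ is complete, and we are done. (This is a case of Harary's balance
theorem \cite{Harary}.)

Otherwise, since $n-3m=km\geq t$, we can greedily choose disjoint negative
triangles $D_1,\dotsc,D_m$. Let $R$ be the set of the remaining $km$ vertices.
Partition $R$ uniformly at random into sets $B_1,\dotsc,B_m$ of size $k$, and put
$A_i=D_i\cup B_i$. By Lemma~\ref{L:count}, $A_i$ has a connected switching $x_i$
which misses at most a proportion $2^{-k-1}$ of $R\setminus B_i$. We take the
first such switching in some fixed order, so that $x_i$ depends on the partition
only through $B_i$.

Call a pair $i<j$ \textit{bad} if $x_i$ misses every vertex of $B_j$. Given
$B_i$, the set $B_j$ is a uniformly random $k$-subset of $R\setminus B_i$. So the
pair is bad with probability at most $2^{-k(k+1)}\leq2^{-k}/t$, and the expected
number of bad pairs is at most
\[
\frac{m^2}{2^{k+1}t}
\leq\frac{(k+4)^2}{(k+3)2^{k+1}}\cdot\frac{t}{k+3}
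\leq\frac{t}{k+3},
\]
where we used $(k+4)^2/(k+3)\leq k+6\leq2^{k+1}$. Fix a partition with at most
$\lfloor t/(k+3)\rfloor=m-t$ bad pairs, and discard one index from each of them.
At least $t$ indices remain.

Let $x$ be the switching which agrees with $x_i$ on $A_i$ for every $i$. Each
$A_i$ induces a connected subgraph of $H_x$. If $i<j$ both remain, then $B_j$
contains a vertex not missed by $x_i$. By (2), this vertex has a neighbour in
$A_i$, whatever value $x_j$ gives it. The remaining sets $A_i$ therefore form a
$K_t$ minor in $H_x$.
\end{proof}

\end{document}
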